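\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notat}[theorem]{Notation}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title{Lifting rational equivalences in rationally connected families}
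\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Koll\'ar and L\"uders on zero-cycles in a smooth projective family over a henselian discrete valuation ring with separably rationally connected special fiber. The deformation theory of combs is replaced by the lifting of one section of a line bundle on a curve. The residue field is arbitrary, and the results for higher Chow groups follow by multiplying with symbols. One clause of the theorem as stated by L\"uders can fail at inseparable points. We give a counterexample and prove a corrected form.
\end{abstract}

\tableofcontents

\section{Introduction}

A smooth proper variety $Y$ over a field is separably rationally connected if there is a family of maps $\PP^1\to Y$, parametrised by a variety $U$, for which evaluation at $0$ and $\infty$ is a dominant separable map $U\to Y\times Y$. Koll\'ar discovered that the Chow group of zero-cycles of such a variety does not change when the variety is lifted to a henselian discrete valuation ring. The purpose of this article is to give a simpler proof of the extension of this result due to L\"uders \cite[Thm.~1.1]{Lu22}.

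Let $A$ be a henselian discrete valuation ring with fraction field $K$ and residue field $k$. We keep the standing assumption of \cite[Sec.~2.1]{Lu22} that $A$ is excellent. Let $X$ be smooth and projective of relative dimension $d$ over $S=\Spec A$. For a closed point $x\in X_k$, let $P_x$ be the set of closed points of $X_K$ which specialise to $x$. We call $y\in P_x$ \emph{transversal} if $\overline{\{y\}}\cap X_k=x$ as schemes.

\begin{theorem}[Cor.~\ref{cor:iso}, Thm.~\ref{thm:higher}, Prop.~\ref{prop:comparison}]\label{thm:main}
Suppose that $X_k$ is separably rationally connected. In (ii) and (iii) suppose also that henselian discrete valuation rings satisfy the Gersten conjecture for Milnor K-theory and for higher Chow groups.
\begin{enumerate}
\item Restriction is an isomorphism $\CH^d(X)\cong\CH^d(X_k)$.
\item Let $j\geq1$, let $x\in X_k$ be a closed point and let $y_0\in P_x$ be any transversal point. Denote by $I_x$ and $I_{y_0}$ the images in $\CH^{d+j}(X,j)$ of
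\[
\ker\Big[\bigoplus_{y\in P_x}K^M_j(y)\xrightarrow{\partial}K^M_{j-1}(x)\Big]
\quad\text{and}\quad
\ker\big[K^M_j(y_0)\xrightarrow{\partial}K^M_{j-1}(x)\big].
\]
If $k(x)/k$ is separable, then $I_x=I_{y_0}$. In general $qI_x\subset I_{y_0}\subset I_x$, where $q$ is the inseparable degree of $k(x)/k$.
\item Suppose that $X_k(k)\neq\emptyset$ and that $\deg\colon\CH^d(X_{k'})\to\ZZ$ is bijective for all finite extensions $k'/k$. Then for all $j\geq0$ the two push-forward maps in the square
\[
\begin{CD}
\CH^{d+j}(X,j) @>>> \CH^{d+j}(X_k,j)\\
@VVV @VVV\\
\hat K^M_j(A) @>>> K^M_j(k)
\end{CD}
\]
are isomorphisms, $\hat K^M$ being the improved Milnor K-theory of \cite{Ke}.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are exactly those of \cite{Lu22}. Part (ii) gives the assertion of \emph{loc.\ cit.} at every separable point, hence at every point if $k$ is perfect. In \cite{Lu22} the equality $I_x=I_{y_0}$, for some transversal $y_0$, is also claimed at inseparable points. We do not prove this, because it is false: Proposition~\ref{prop:example} gives a counterexample with $X=\PP^1_A$ and $j=1$.

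\begin{corollary}[Cor.~\ref{cor:iso}]\label{cor:intro}
If $X_k$ is separably rationally connected, then the pullback $\CH^d(X)\to\CH^d(X_K)$ and the specialisation $\CH^d(X_K)\to\CH^d(X_k)$ are isomorphisms.
\end{corollary}

For perfect $k$ the second isomorphism is \cite[Thm.~2]{Ko04}. The two earlier proofs known to us, in \cite{Ko04} and \cite{Lu22}, rest on \cite[Thm.~15]{Ko04}, an arithmetic form of a construction of Graber, Harris and Starr \cite{GHS}. Rational teeth with prescribed tangent directions are attached to a curve until the resulting comb is unobstructed, and the comb is then lifted to $A$ in a Hilbert scheme or a space of stable maps. That method also controls $R$-equivalence. For zero-cycles much less is needed. Rational connectedness enters our proof only through the existence of one very free map $\PP^1\to X_{\bar k}$, and all parts of Theorem~\ref{thm:main} come from the following statement, made precise in Section~\ref{sec:restriction}.

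\begin{theorem}[Thm.~\ref{thm:lifting}]\label{thm:liftingintro}
Suppose that $X_k$ is separably rationally connected, and let $z$ be a one-cycle on $X$ whose components are flat over $S$. Then every rational equivalence between $z|_{X_k}$ and $0$ lifts to a rational equivalence between $z$ and $0$.
\end{theorem}

The idea is as follows. We have to compare two lifts $Z,Z'$ of a closed point of $X_k$. This is immediate if the point is separable and lies on a very free curve defined over its own residue field; call such a point good. By changing the equations of $Z$ one at a time, we may assume that $Z$ and $Z'$ lie on a common relative curve. On its special fiber choose a nonspecial divisor $D_0$ made of distinct good points, and lift it to $D$. The section of $\cO(D_0)$ defining $D_0$ lifts to $\cO(D+Z-Z')$. Thus $Z-Z'$ is linearly equivalent to $D'-D$ for a second lift $D'$ of $D_0$, and we are back in the immediate case.

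This use of a nonspecial divisor in place of a comb is the new step. The surrounding techniques are borrowed. Lifting a very free curve with one end fixed goes back to \cite{Ko99}. The density of good points is proved as in \cite[Lem.~14]{Ko04}, and $D_0$ is chosen by the duality argument which selects the teeth in \cite{GHS} and \cite[Lem.~10]{Ko04}. Reduction to relative curves by Bertini's theorem, and Bloch's device of embedding the normalisation of a cycle in $X\times\PP^N$, come from the proofs in \cite[App.]{EW} and \cite[Sec.~4]{KEW} of the restriction theorem with finite coefficients of Saito and Sato \cite{SS}. Base change to the field of definition of a point was suggested by Colliot-Th\'el\`ene \cite[Sec.~18]{Ko04}. Multiplying symbols by functions congruent to $1$ along the special fiber is taken from \cite[Sec.~3]{Lu22}. We prove what we use of these techniques.

Section~\ref{sec:complexes} sets up cycle complexes. Section~\ref{sec:curves} contains the argument just described, and Sections~\ref{sec:restriction} and~\ref{sec:higher} deduce the theorems. The counterexample is in Section~\ref{sec:example}. The Gersten conjecture is used only in Appendix~\ref{app}, to translate from cycle complexes to higher Chow groups.

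\begin{notat}
We fix a uniformiser $\pi$ of $A$ and assume $d\geq1$, the case $d=0$ being trivial. We write $K^M_n(y)$ for the Milnor K-theory of the residue field of a point $y$. A \emph{finite extension} of $A$ is its integral closure in a finite field extension of $K$. It is finite over $A$ and is again an excellent henselian discrete valuation ring.
\end{notat}

\section{Cycle complexes over a discrete valuation ring}\label{sec:complexes}

\subsection{The basic maps}

Let $Y$ be proper over $S$ or over a field, and let $Y_{(p)}$ be its set of points of dimension $p$. The groups
\[
C_p(Y,n)=\bigoplus_{y\in Y_{(p)}}K^M_{n+p}(y)
\]
form a complex, whose differential $\delta$ is given by tame symbols on normalisations followed by norms. Proper push-forward, defined by norms, commutes with $\delta$. For these facts see \cite{Ro}, and \cite[\S49]{EKM} for excellent schemes. We write $(y,\alpha)$ for the chain $\alpha\in K^M_*(y)$ and $A_p(Y,n)$ for the homology, so that $A_p(Y,-p)=\CH_p(Y)$. The tame symbol is normalised by $\partial\{\pi,u_1,\dots,u_n\}=\{\bar u_1,\dots,\bar u_n\}$ for units $u_i$.

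For $Y$ proper over $S$ there is a decomposition
\[
C_p(Y,n)=C_{p-1}(Y_K,n+1)\oplus C_p(Y_k,n)
\]
into \emph{horizontal} and \emph{vertical} chains. On horizontal chains $\delta=\delta_K+\partial$, where $\delta_K$ is the differential of $Y_K$ and $\partial$ is the vertical part. Define
\[
\rho\colon C_p(Y_K,n)\to C_p(Y_k,n),\qquad \rho(c)=\partial(\{\pi\}\cdot c).
\]
This map commutes with proper push-forward. We have $\delta\partial=-\partial\delta_K$ because $\delta^2=0$, and $\delta_K$ anticommutes with left multiplication by $\{\pi\}$. Hence $\delta\rho=\rho\delta_K$.

We identify $Z_0(Y_K)=C_0(Y_K,0)$ with the group of horizontal one-cycles. On it, $\rho$ is intersection with the divisor $Y_k$. In particular $\rho$ computes both the restriction and the specialisation map on Chow groups \cite[Sec.~20.3]{Fu}.

\begin{definition}
For $z,z'\in Z_0(Y_K)$ we write $z\approx z'$ if there is $\Xi\in C_1(Y_K,0)$ with
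\[
\delta\Xi=z-z'\qquad\text{and}\qquad\rho\Xi=0.
\]
\end{definition}

The first equation holds on $Y$, so it includes $\partial\Xi=0$. The relation $\approx$ is an equivalence relation compatible with sums, differences and proper push-forward, and $z\approx z'$ implies $\rho z=\rho z'$.

\subsection{Lifting from the special fiber}

Let $Y$ be flat and projective over $S$. A \emph{lift} of a finite subscheme $\Gamma\subset Y_k$ is a closed subscheme $Z\subset Y$, finite and flat over $S$, with $Z_k=\Gamma$. Suppose that $\Gamma$ is supported at $x$ and defined by a regular sequence $t_1,\dots,t_r\in\cO_{Y_k,x}$. For any preimages $T_i\in\cO_{Y,x}$, the scheme
\[
V_x(T_1,\dots,T_r):=\Spec\cO_{Y,x}/(T_1,\dots,T_r)
\]
is a lift of $\Gamma$: it is flat by the local criterion and finite because $A$ is henselian. Conversely, let $Z$ be any lift. Flatness gives $\cI_Z/\pi\cI_Z=\cI_\Gamma$. So the $T_i$ can be chosen in $\cI_{Z,x}$, and for every such choice $Z=V_x(T_1,\dots,T_r)$ by Nakayama's lemma. The lifts of a closed point $x\in X_k$ are the closures of the transversal points of $P_x$.

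The next lemma is standard; compare \cite[Sec.~7]{SS} and \cite[Lem.~2.1]{Lu16}.

\begin{lemma}\label{lem:moving}
\begin{enumerate}
\item Every chain in $C_1(X,n)$ differs from a horizontal chain by a boundary.
\item For every $\xi\in C_1(X_k,0)$ there is $\Xi\in C_1(X_K,0)$ with $\partial\Xi=0$ and $\rho\Xi=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of a curve in $X_k$. Choose regular parameters $\pi,T_1,\dots,T_{d-1}$ of $\cO_{X,\eta}$. The prime ideal $(T_1,\dots,T_{d-1})$ defines an integral surface $W\subset X$, and $\cO_{W,\eta}$ is the ring of a discrete valuation $v_0$ with uniformiser $\pi$ and residue field $k(\eta)$. Let $v_1,\dots,v_r$ be the valuations given by the other components of the special fiber of the normalisation of $W$. By weak approximation, for each $g\in K(W)^\times$ there is $g^*\in K(W)^\times$ with $v_0(g^*/g-1)>0$ and $v_i(g^*-1)>0$ for $i\geq1$. A symbol with an entry $g^*$ has zero residue at $v_1,\dots,v_r$. So for units $u,u_1,\dots,u_m$ of $\cO_{W,\eta}$ we have
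\[
\partial\{\pi^*,u_1,\dots,u_m\}=(\eta,\{\bar u_1,\dots,\bar u_m\}),\qquad
\partial\{u^*\}=0,\qquad \rho\{u^*\}=(\eta,\{\bar u\}).
\]
The first equation gives (i) and the other two give (ii).
\end{proof}

\section{Zero-cycles on relative curves}\label{sec:curves}

From now on $X_k$ is separably rationally connected. This hypothesis is preserved by finite extensions of $A$ and by passing from $X$ to $X\times\PP^N$.

A map $h$ from $\PP^1$ to a fiber of $X/S$ is \emph{very free} if $H^1(\PP^1,h^*T_{X/S}(-2))=0$. Such maps form an open subscheme $H\subset\mathrm{Hom}_S(\PP^1_S,X)$. We use two basic facts.
\begin{itemize}
\item The map $(\ev_0,\ev_\infty)\colon H\to X\times_SX$ is smooth, since the obstructions to deforming $h$ with prescribed values at $0$ and $\infty$ lie in the above $H^1$ \cite[II.1.7, II.3.5]{Ko96}.
\item A separably rationally connected variety contains a very free curve over the algebraic closure, so $H_k\neq\emptyset$ \cite[IV.3.7]{Ko96}.
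\end{itemize}
It follows that $X^\circ:=\ev_0(H_k)$ is open and dense in $X_k$.

\begin{definition}
A closed point $x\in X_k$ is \emph{good} if $k(x)/k$ is separable and the canonical point of $X(k(x))$ equals $\ev_0(h)$ for some $h\in H(k(x))$.

A \emph{good curve} is a reduced curve $C\subset X_k$, cut out by $d-1$ hypersurfaces, whose smooth locus contains a reduced divisor $D_0$ consisting of good points such that $H^1(C,\cO_C(D_0))=0$.
\end{definition}

\begin{lemma}\label{lem:point}
If $Z_1$ and $Z_2$ are lifts of a good point $x$, then $[Z_1]\approx[Z_2]$.
\end{lemma}

\begin{proof}
Let $A'$ be the finite \'etale extension of $A$ with residue field $k(x)$, and let $h$ be as in the definition. Each $Z_i$ is the image of a closed immersion $s_i\colon\Spec A'\to X$ lifting $h(0)$. Choose $s\in X(A')$ lifting $h(\infty)$. By Hensel's lemma for $(\ev_0,\ev_\infty)$, the map $h$ lifts to $h_i\colon\PP^1_{A'}\to X$ with $h_i(0)=s_i$ and $h_i(\infty)=s$. Let $t$ be the coordinate on $\PP^1$ and put $\Xi=h_{1*}\{t\}-h_{2*}\{t\}$. Then $\delta\Xi=[Z_1]-[Z_2]$ and $\rho\Xi=h_*\{t\}-h_*\{t\}=0$.
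\end{proof}

\begin{proposition}\label{prop:curve}
Let $W\subset X$ be cut out by $d-1$ hypersurfaces, and suppose that $C=W_k$ is a good curve. Let $Z,Z'$ be effective Cartier divisors on $W$, flat over $S$, with $Z_k=Z'_k$. Then $[Z]\approx[Z']$ on $X$.
\end{proposition}

\begin{proof}
The equations of $W$ form a regular sequence on $X_k$, so $W$ is flat over $S$. At each generic point of $C$ the local ring of $W$ is a discrete valuation ring with uniformiser $\pi$. Every component of $W$ contains such a point, so $W$ is a reduced complete intersection surface.

Let $D\subset W$ be a lift of $D_0$. It is a Cartier divisor. Put $\cL=\cO_W(D+Z-Z')$ and let $\sigma$ be its canonical meromorphic section. Since $Z_k=Z'_k$, the pair $(\cL,\sigma)$ restricts on $C$ to $\cO_C(D_0)$ with its canonical section $\sigma_0$. Consider the exact sequence
\[
H^0(W,\cL)\to H^0(C,\cO_C(D_0))\to H^1(W,\cL)\xrightarrow{\pi}H^1(W,\cL)\to H^1(C,\cO_C(D_0))=0.
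\]
By Nakayama's lemma $H^1(W,\cL)=0$, so $\sigma_0$ lifts to a section $\tau$ of $\cL$. Its zero scheme $D'$ is a Cartier divisor lifting $D_0$.

The function $\sigma/\tau$ has divisor $Z-Z'+D-D'$ and is congruent to $1$ at every generic point of $C$. Hence $\rho\{\sigma/\tau\}=0$, and
\[
[Z]-[Z']\approx[D']-[D].
\]
As $A$ is henselian, both $D$ and $D'$ are disjoint unions of one lift of each point of $D_0$. So $[D']\approx[D]$ by Lemma~\ref{lem:point}.
\end{proof}

It remains to see that there are enough good curves.

\begin{lemma}\label{lem:good}
Let $k$ be infinite. Let $C\subset X_k$ be a curve cut out by $d-1$ hypersurfaces which, outside a finite set, is smooth and contained in $X^\circ$. Then $C$ is good.
\end{lemma}

\begin{proof}
Being a generically reduced local complete intersection, $C$ is reduced and its dualising sheaf $\omega_C$ is invertible.

We first show that good points are dense in $C$. Let $U\subset C\cap X^\circ$ be a smooth integral open subscheme. Since $H_k\to X^\circ$ is smooth and surjective, there is an \'etale map $V\to U$, with $V$ integral, which lifts to $H_k$. Choose a primitive element $t$ for $k(V)/k(U)$. After adding an element of $k(U)$ to it, we may assume that $dt\neq0$ in $\Omega^1_{k(V)/k}$. After shrinking $V$, the map $t\colon V\to\mathbb A^1_k$ is \'etale and $V\to U\times\mathbb A^1_k$ is an immersion. Infinitely many points $v\in V$ lie over $k$-rational points of $\mathbb A^1_k$. For such a point, $k(v)/k$ is separable by the first property, and $k(v)$ is the residue field of the image of $v$ in $U$ by the second. This image is therefore good.

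Now choose a reduced divisor $D_0$ of good smooth points of $C$ for which $h^0(C,\omega_C(-D_0))$ is minimal. A nonzero section of $\omega_C(-D_0)$ would be nonzero at some further good smooth point, and adding that point to $D_0$ would lower $h^0$. So $H^0(C,\omega_C(-D_0))=0$, and $H^1(C,\cO_C(D_0))=0$ by Serre duality.
\end{proof}

\section{The restriction isomorphism}\label{sec:restriction}

In this section we prove Theorem~\ref{thm:liftingintro} in the following form.

\begin{theorem}\label{thm:lifting}
Let $z\in Z_0(X_K)$ and $\xi\in C_1(X_k,0)$ satisfy $\rho z=\delta\xi$. Then there is $\Xi\in C_1(X_K,0)$ with $\delta\Xi=z$ and $\rho\Xi=\xi$.
\end{theorem}

We first compare two lifts of the same subscheme. No separability of residue fields is needed.

\begin{proposition}\label{prop:lifts}
Let $\Gamma\subset X_k$ be supported at a closed point $x$ and defined by a regular sequence. If $Z$ and $Z'$ are lifts of $\Gamma$, then $[Z]\approx[Z']$.
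\end{proposition}

\begin{proof}
Fix a very ample sheaf $\cO_X(1)$. Take $m$ so large that $\cI_\Gamma(m-1)$ is globally generated on $X_k$ and $H^1(X,\cI_Z(m))=H^1(X,\cI_{Z'}(m))=0$. We look for $f_1,\dots,f_d\in H^0(X_k,\cI_\Gamma(m))$ with the following property:
\begin{itemize}
\item[$(*)$] they generate $\cI_\Gamma(m)$ at $x$, and any $d-1$ of them cut out a good curve.
\end{itemize}

\emph{Step 1.} Suppose that such forms exist. By the choice of $m$, each $f_i$ lifts to $F_i\in H^0(X,\cI_Z(m))$ and to $F'_i\in H^0(X,\cI_{Z'}(m))$. The schemes
\[
Z_i=V_x(F'_1,\dots,F'_i,F_{i+1},\dots,F_d),\qquad 0\leq i\leq d,
\]
are lifts of $\Gamma$, with $Z_0=Z$ and $Z_d=Z'$. Both $Z_{i-1}$ and $Z_i$ are Cartier divisors on
\[
W_i=\{F'_1=\dots=F'_{i-1}=F_{i+1}=\dots=F_d=0\}\subset X,
\]
whose special fiber is a good curve. So $[Z_{i-1}]\approx[Z_i]$ by Proposition~\ref{prop:curve}, and $[Z]\approx[Z']$.

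\emph{Step 2.} If $k$ is infinite, a general $d$-tuple satisfies $(*)$. Indeed, $\cI_\Gamma(m)$ is globally generated and its fiber at $x$ has dimension $d$, so $d$ general sections generate it at $x$. Moreover its sections define an immersion of $X_k\setminus\{x\}$ into a projective space. By Bertini's theorem \cite[Cor.~6.11]{Jo}, $d-1$ general sections cut out on $X_k\setminus\{x\}$ a smooth curve with only finitely many points outside $X^\circ$. Now apply Lemma~\ref{lem:good}.

\emph{Step 3.} If $k$ is finite, let $\ell$ be a prime not dividing $[k(x):k]$. Over the $\ZZ_\ell$-extension of $k$, the scheme $\Gamma$ is still supported at one point, and Step 2 provides forms satisfying $(*)$. These forms, the divisors $D_0$ on the $d$ curves and the very free maps through their points are defined over a finite subextension $k'$. Apply Step 1 over the finite \'etale extension of $A$ with residue field $k'$ and push forward to $X$. This gives $[k':k]\,([Z]-[Z'])\approx0$, where $[k':k]$ is a power of $\ell$. We conclude by using two different primes $\ell$.
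\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Choose $\Xi_1$ for $\xi$ as in Lemma~\ref{lem:moving}(ii). Replacing $z$ by $z-\delta\Xi_1$, we are reduced to showing that $\rho z=0$ implies $z\approx0$. Fix a lift $Z_x$ of each closed point $x\in X_k$. It suffices to show that for $y\in P_x$ we have $[y]\approx n[Z_x]$ for some integer $n$. For then $z\approx\sum n_x[Z_x]$, and applying $\rho$ shows that all $n_x$ vanish.

Let $Z=\Spec B$ be the normalisation of $\overline{\{y\}}$. It is finite over $S$, so it embeds over $X$ as a closed subscheme of some $Y=X\times\PP^N$. Let $x'\in Y_k$ be its closed point. Since $x'$ lies on the closed fiber of the smooth $Z_x$-scheme $Z_x\times\PP^N$, it has a lift $E\subset Z_x\times\PP^N\subset Y$.

The ring $B/\pi B$ has embedding dimension at most one. Hence there are regular parameters $t_1,\dots,t_r$ of $\cO_{Y_k,x'}$ and an integer $e\geq1$ such that $Z_k$ is defined by $t_1,\dots,t_{r-1},t_r^e$. Choose preimages $T_i$ of the $t_i$ in the ideal of $E$. Then
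\[
Z'=V_{x'}(T_1,\dots,T_{r-1},T_r^e)
\]
is a second lift of $Z_k$, and its support is $E$. Proposition~\ref{prop:lifts} for $Y$ gives $[Z]\approx[Z']$. Under the projection to $X$, the cycle $[Z]$ maps to $[y]$ and $[Z']$ maps to a multiple of $[Z_x]$.
\end{proof}

\begin{corollary}\label{cor:iso}
The restriction $\CH^d(X)\to\CH^d(X_k)$ is an isomorphism, and so are both maps in its factorisation $\CH^d(X)\to\CH^d(X_K)\to\CH^d(X_k)$.
\end{corollary}

\begin{proof}
The restriction is surjective because closed points lift. By Lemma~\ref{lem:moving}(i), a class in its kernel is represented by a horizontal cycle $z$. Then $\rho z$ is a boundary, and hence so is $z$ by Theorem~\ref{thm:lifting}. The last assertion follows because $\CH^d(X)\to\CH^d(X_K)$ is surjective.
\end{proof}

\begin{remark}
The case $z=0$ of Theorem~\ref{thm:lifting} shows that $A_2(X,-1)\to A_1(X_k,0)$ is surjective. This is \cite[Thm.~1.3]{Lu22} in the language of cycle complexes.
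\end{remark}

\section{Coefficients in Milnor K-theory}\label{sec:higher}

By Proposition~\ref{prop:comparison}, parts (ii) and (iii) of Theorem~\ref{thm:main} amount to the following statements, which do not involve the Gersten conjecture. Here $I_x$ and $I_{y_0}$ denote the images in $A_1(X,j-1)$, and $g\colon X\to S$ is the structure map.

\begin{theorem}\label{thm:higher}
Let $j\geq0$.
\begin{enumerate}
\item Let $x\in X_k$ be a closed point, $q$ the inseparable degree of $k(x)/k$, and $y_0\in P_x$ transversal. Then $qI_x\subset I_{y_0}\subset I_x$.
\item Suppose that $X_k(k)\neq\emptyset$ and that $\deg\colon\CH_0(X_{k'})\to\ZZ$ is bijective for all finite $k'/k$. Then
\[
g_*\colon A_1(X,j-1)\to A_1(S,j-1)\quad\text{and}\quad g_*\colon A_0(X_k,j)\to K^M_j(k)
\]
are isomorphisms.
\end{enumerate}
\end{theorem}

Both parts follow from one lemma. We write $\sim$ for equality of chains modulo boundaries, and $\pr$ for the projection to $X$ from any finite base change of $X$.

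\begin{lemma}\label{lem:symbols}
Let $B$ be a finite extension of $A$ with fraction field $L$ and residue field $l$. Let $s,s'\in X(B)$ have reductions $\bar s,\bar s'\in X(l)$, and let $\xi\in C_1(X_l,0)$ satisfy $\delta\xi=[\bar s]-[\bar s']$. Then for every $\alpha\in K^M_j(L)$,
\[
s_*\alpha-s'_*\alpha\sim\pr_*(\xi\cdot\partial\alpha)\qquad\text{in }C_1(X,j-1).
\]
In particular $s_*\alpha\sim s'_*\alpha$ if $\bar s=\bar s'$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:lifting} for $X_B$, with a uniformiser $\varpi$ of $B$, gives $\Xi\in C_1(X_L,0)$ with $\delta\Xi=[s]-[s']$ and $\rho\Xi=\xi$. The group $K^M_j(L)$ is generated by elements $u$ and $\{\varpi\}\cdot u$, where $u$ is a symbol of units. For these we have
\[
\partial(\Xi\cdot u)=\partial\Xi\cdot\bar u=0,\qquad
\partial(\Xi\cdot\{\varpi\}\cdot u)=-\rho\Xi\cdot\bar u.
\]
Hence $\delta(\Xi\cdot\alpha)=([s]-[s'])\cdot\alpha-\xi\cdot\partial\alpha$ on $X_B$. Now push forward to $X$.
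\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
(i) Let $y\in P_x$ and $\alpha\in K^M_j(y)$. It suffices to show that $q\,(y,\alpha)\sim(y_0,\beta)$ for some $\beta$, since a chain which differs from a cycle by a boundary is a cycle.

Let $L$ and $L_0$ be the residue fields of $y$ and $y_0$. Let $k'$ be the separable closure of $k$ in $k(x)$, and let $A'$ be the corresponding finite \'etale extension of $A$, with fraction field $K'$. By Hensel's lemma, $k'\subset k(x)$ lifts to embeddings of $A'$ into the valuation rings of $L$ and $L_0$. Since $y_0$ is transversal, $[L_0:K']=q$.

Let $L_i$ be the residue fields of the artinian ring $L\otimes_{K'}L_0$ and $m_i$ the lengths of its local factors, so that $\sum m_i[L_i:L]=q$. (If $q=1$, this ring is just $L$.) The points $y$ and $y_0$ define two points of $X$ with values in the valuation ring of $L_i$. Their reductions are given by two $k'$-embeddings of $k(x)$ into the same field, and these agree because $k(x)/k'$ is purely inseparable. Lemma~\ref{lem:symbols} gives
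\[
[L_i:L]\,(y,\alpha)\sim(y_0,N_{L_i/L_0}(\alpha_{L_i})).
\]
Multiply by $m_i$ and sum over $i$.

(ii) Lift a point $x_0\in X_k(k)$ to a section $\varepsilon\colon S\to X$. Since $g_*\varepsilon_*=\mathrm{id}$, we must show that $\varepsilon_*g_*=\mathrm{id}$ on both groups. For each closed point $x\in X_k$, regarded as a rational point of $X_{k(x)}$, the hypothesis provides
\[
\xi_x\in C_1(X_{k(x)},0)\qquad\text{with}\qquad\delta\xi_x=[x]-[x_0].
\]
For $\beta\in K^M_j(x)$, the boundary of $\pr_*(\xi_x\cdot\beta)$ is $(x,\beta)-(x_0,N_{k(x)/k}\beta)$. This settles the case of $X_k$.

By Lemma~\ref{lem:moving}(i), a class in $A_1(X,j-1)$ is represented by a horizontal cycle $c=\sum(y,\alpha_y)$. For $y\in P_x$, let $s\colon\Spec B_y\to X$ be the normalisation of $\overline{\{y\}}$, and let $l_y$ be the residue field of $B_y$. Apply Lemma~\ref{lem:symbols} to $s$, to $s'=\varepsilon gs$ and to the base change of $\xi_x$ to $l_y$. With the projection formula for $l_y/k(x)$, this gives
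\[
c-\varepsilon_*g_*c\sim\sum_x\pr_*\Big(\xi_x\cdot\sum_{y\in P_x}N_{l_y/k(x)}\,\partial\alpha_y\Big).
\]
The inner sum is the component of $\delta c$ at $x$, which is zero.
\end{proof}

\section{The case of an inseparable point}\label{sec:example}

We show that the factor $q$ in Theorem~\ref{thm:main}(ii) cannot be omitted. The example has equal characteristic and $j=1$, so that no conjecture is involved.

\begin{proposition}\label{prop:example}
Let $k$ be a field of characteristic $p>0$ and $a\in k\setminus k^p$. Let $A=k[[\pi]]$, let $X=\PP^1_A$ with coordinate $T$, and let $x\in X_k$ be the point $T^p=a$. Then for $j=1$ we have $I_x\neq I_{y_0}$ for every transversal $y_0\in P_x$.
\end{proposition}

\begin{proof}
We compare the images of the two groups under the norm map $g_*\colon\CH^2(X,1)=A_1(X,0)\to A^\times$.

Let $y_1,y_2\in P_x$ be the points $T^p=a$ and $T^p=a(1+\pi)$. The function $T$ is a unit on the closure of each, with norms $a$ and $a(1+\pi)$. So $(y_2,\{T\})-(y_1,\{T\})$ defines an element of $I_x$ with norm $1+\pi$.

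Let $y_0$ be transversal, with closure $\Spec B$. Then $B$ is a discrete valuation ring, free of rank $p$ over $A$, with $B/\pi B=k(x)$. Thus $g_*I_{y_0}=N_{B/A}(B^\times)$. Suppose that $N_{B/A}(b)\equiv1\pmod\pi$. Then $\bar b^{\,p}=1$, so $b=1+\pi b'$ with $b'\in B$. Since the trace of $k(x)/k$ is zero,
\[
N_{B/A}(b)\equiv1+\pi\,\mathrm{Tr}_{B/A}(b')\equiv1\pmod{\pi^2}.
\]
Hence $1+\pi\notin g_*I_{y_0}$.
\end{proof}

\begin{remark}
Step 2 of the proof of \cite[Prop.~4.2]{Lu22} passes to the normalisation $\Spec B$ of a horizontal curve through $x$ and treats a transversal lift $Z'$ of $x$ as a second $B$-point of $X$. This requires an $S$-morphism $\Spec B\to Z'$. Hensel's lemma provides one if $k(x)/k$ is separable, but there is none between the closures of $y_1$ and $y_2$ above. Our proofs of parts (i) and (iii) of Theorem~\ref{thm:main} use no such morphism.
\end{remark}

\appendix
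\section{Comparison with higher Chow groups}\label{app}

For completeness we include the standard translation between cycle complexes and higher Chow groups; compare \cite[Sec.~2]{Lu17}. Let $B$ be a henselian discrete valuation ring with fraction field $L$ and residue field $l$. The Gersten conjectures are used in the following form:
\begin{itemize}
\item[(G1)] $\hat K^M_j(B)\cong\ker[K^M_j(L)\to K^M_{j-1}(l)]$;
\item[(G2)] the push-forward $\CH^{j-1}(l,j)\to\CH^j(B,j)$ is zero.
\end{itemize}
Both hold trivially for $j\leq1$.

\begin{proposition}\label{prop:comparison}
We have $\CH^{d+j}(X_k,j)\cong A_0(X_k,j)$. If (G1) and (G2) hold for the finite extensions of $A$, then also
\[
\CH^{d+j}(X,j)\cong A_1(X,j-1)\quad\text{and}\quad\CH^j(S,j)\cong A_1(S,j-1)\cong\hat K^M_j(A).
\]
These isomorphisms are compatible with push-forward.
\end{proposition}

\begin{proof}
For a field $F$ one has $\CH^r(F,m)=0$ if $r>m$, and $\CH^r(F,r)\cong K^M_r(F)$ \cite{NS,To}. The latter isomorphism identifies push-forwards with norms and boundary maps with tame symbols, up to sign (see \cite[Sec.~3]{GL}). The localisation theorem for higher Chow groups over $S$ \cite[Thm.~1.7]{Le} gives a spectral sequence, covariant for proper maps,
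\[
E^1_{a,b}=\bigoplus_{v\in X_{(a)}}\CH^{a+j-1}(k(v),a+b)\Longrightarrow\CH^{d+j}(X,a+b).
\]
Its rows $b<j-1$ vanish, and its row $b=j-1$ is $C_*(X,j-1)$. We obtain an exact sequence
\[
\bigoplus_{x\in X_{(0)}}\CH^{j-1}(k(x),j)\to\CH^{d+j}(X,j)\to A_1(X,j-1)\to0.
\]
On the summand of $x$, the first map factors through $\CH^j(B,j)$, where $\Spec B$ is a lift of $x$. It therefore vanishes by (G2). The same argument applies to $S$, and $A_1(S,j-1)\cong\hat K^M_j(A)$ is (G1). In the corresponding spectral sequence for $X_k$, the rows $b<j$ vanish and the row $b=j$ is $C_*(X_k,j)$. This gives the first assertion.
\end{proof}

\end{document}
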